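\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Lbb}{\mathbb L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
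\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title[Sample path MDP out of equilibrium]{Sample path MDP for the current and the tagged particle in the SSEP: non-equilibrium, bond disorder and all moderate scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish sample path moderate deviation principles (MDP) for the current and the tagged particle of the one-dimensional symmetric simple exclusion process on every scale $\sqrt N\ll a_N\ll N$, out of equilibrium and with quenched bond disorder. This extends the theorems of Xue and Zhao \cite{XZ2}, which concern the homogeneous process in equilibrium and require $a_N\gg\sqrt{N\log N}$. As an application, we obtain Strassen's law of the iterated logarithm for both processes.
\end{abstract}

\maketitle

\section{Introduction}

In the symmetric simple exclusion process (SSEP) on $\Z$, each particle attempts to jump to each neighboring site at rate $1/2$, and succeeds only if that site is empty. A particle is therefore confined between its two neighbors, and moves much more slowly than a free random walk. Two closely related observables measure this effect: the position $X(t)$ of a tagged particle, and the current $J_{-1,0}(t)$ through the bond $(-1,0)$.

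In equilibrium, both have Gaussian fluctuations of order $t^{1/4}$, by the work of Arratia \cite{Ar} and of De Masi and Ferrari \cite{DF}. Peligrad and Sethuraman \cite{PS} showed that the rescaled paths converge to fractional Brownian motions of Hurst index $1/4$. For product initial measures with a smooth profile, Jara and Landim proved finite-dimensional central limit theorems, first for the homogeneous process \cite{JL1} and then for i.i.d.\ conductances bounded away from $0$ and $\infty$ \cite{JL2}. Tightness of the non-equilibrium current in the homogeneous case is due to Erhard, Franco and Xu \cite{EFX}. Large deviations at a fixed time were studied in \cite{SV,IMS}.

The intermediate scales were treated by Xue and Zhao, for the homogeneous process in equilibrium. In \cite{XZ1} they proved the MDP for $X(tN^2)/a_N$ and $J_{-1,0}(tN^2)/a_N$ at a fixed time. In \cite{XZ2} they proved the MDP for the sample paths when $\sqrt{N\log N}\ll a_N\ll N$, and listed non-equilibrium initial states and random environments among the remaining problems. Their later paper \cite{XZ3} simplifies the proof and allows a weak asymmetry. It still assumes equilibrium and $a_N\gg\sqrt{N\log N}$, and it conjectures that the logarithm can be removed.

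For the symmetric process, we remove these three restrictions at once.
\begin{itemize}
\item The scale may be any $\sqrt N\ll a_N\ll N$. This range is optimal.
\item The initial state may be any product measure with a weak limiting profile. Deterministic configurations and discontinuous profiles are allowed, and the density may take the values $0$ and $1$. For the tagged particle we need a positive density near its starting point. We also treat dependent initial measures which satisfy an MDP at time zero.
\item The bonds may carry conductances. Almost every realization of a bounded stationary ergodic environment with integrable resistances is allowed.
\end{itemize}
The principle holds in the uniform topology, and jointly for the currents through all bonds of a macroscopic interval. See Theorems \ref{thm:cur}--\ref{thm:gen}. The scale $a_N=\sqrt{N\log\log N}$, which is excluded in \cite{XZ2,XZ3}, leads to a functional law of the iterated logarithm, Theorem \ref{thm:lil}. To our knowledge this law is new even for the homogeneous process in equilibrium. Asymmetric dynamics are not considered here.

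The proofs in \cite{XZ1,XZ2,XZ3} start from the MDP for the density field \cite{GQ}. We work instead with the height function, which solves a discrete heat equation driven by martingales. By Duhamel's formula, a linear combination of its values is a sum of independent variables plus a single martingale with bounded jumps. Negative association shows that the bracket of this martingale concentrates faster than any moderate deviation speed, and this gives the finite-dimensional MDP. For exponential tightness, we replace the union bound over a fine time grid, which causes the logarithm in \cite{XZ2}, by chaining in space and time. The chaining stops at the length $N(a_N/N)^{4/3}$. Below that length, the Lipschitz property of the height function yields a maximal inequality.

\subsection{Related literature}
Several of our tools come from earlier work. The preservation of negative dependence by symmetric exclusion is a theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}. It was applied to central limit theorems for currents in \cite{Li09,VR}, and negative correlations are already used in \cite{Ar,PS}. Duhamel's formula was used for the hydrodynamics of the disordered process by Nagy \cite{Na} and Faggionato \cite{Fa}. The equation for the mean height is familiar from the study of mixing times, see for instance \cite{TY}. The centering of the tagged particle is essentially that of \cite{JL2}, and our weighting of test functions by resistances is in the spirit of the corrected empirical measure used there.

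It is classical that concentration of the bracket implies an MDP for a martingale \cite{De}, and that large deviation estimates lead to Strassen's law \cite{DS}. In the physics literature, the law of the iterated logarithm for single-file systems is discussed in \cite{KMS}, and the dependence of the variance on the initial fluctuations in \cite{BJC}.

\subsection{Notation}
We write $[a]$ for the integer part of $a$, $\chi(a)=a(1-a)$, and $\bar F=F-\E F$. The relation $d_N\ll a_N$ means that $d_N/a_N\to0$. The parameter $N$ tends to infinity along an arbitrary sequence of real numbers, and
\[
b_N=a_N^2/N,\qquad \lambda_N=a_N/N .
\]
Constants $C$ may change from line to line and never depend on $N$.

Let $\Bcal(S)$ be the space of bounded functions on $S$, with the uniform norm $\|\cdot\|$. Random elements $Z^N$ of a normed space \emph{satisfy the MDP with rate function $\Ical$} if the level sets $\{\Ical\le\alpha\}$ are compact and, for all closed $\Ccal$ and open $\Ocal$,
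\[
\limsup_{N\to\infty}\frac1{b_N}\log\P(Z^N\in\Ccal)\le-\inf_{\Ccal}\Ical,\qquad
\liminf_{N\to\infty}\frac1{b_N}\log\P(Z^N\in\Ocal)\ge-\inf_{\Ocal}\Ical .
\]
Outer and inner probabilities, respectively, are understood if the events are not measurable. When the level sets are compact, these bounds are equivalent to the following ones \cite[Chapter 3]{FW}: for all $\eps,\alpha>0$ and all $f$ with $\Ical(f)<\infty$,
\begin{equation}\label{FW}
\begin{aligned}
\limsup_{N\to\infty}b_N^{-1}\log\P\big(\dist(Z^N,\{\Ical\le\alpha\})\ge\eps\big)&\le-\alpha,\\
\liminf_{N\to\infty}b_N^{-1}\log\P\big(\|Z^N-f\|<\eps\big)&\ge-\Ical(f).
\end{aligned}
\end{equation}
Our rate functions are finite only on continuous functions, so the events in \eqref{FW} will be measurable.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the model and the theorems. Section \ref{sec:prelim} collects estimates on the height function, and Section \ref{sec:var} describes the rate functions. Exponential tightness is the subject of Section \ref{sec:tight}. The theorems are proved in Section \ref{sec:proofs}. Two computations are postponed to Appendix \ref{sec:calc}.

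\section{Model and results}\label{sec:results}

\subsection{Model}
Give the bond $(x-1,x)$ a conductance $c_x\in(0,1]$, and let $m_x=1/c_x$. Any other finite upper bound on the conductances reduces to this one by a change of time. The process $\{\eta_t\}_{t\ge0}$ on $\{0,1\}^\Z$ has generator
\[
\mathscr Lf(\eta)=\sum_{x\in\Z}c_x\{f(\eta^{x-1,x})-f(\eta)\},
\]
where $\eta^{x-1,x}$ is $\eta$ with the values at $x-1$ and $x$ interchanged. The following assumption is in force throughout.
\begin{itemize}
\item[(E)] For some $D>0$,
\[
\lim_{n\to\infty}\frac1n\sum_{x=1}^nm_{\pm x}=\frac1D,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{|x|\le n}m_x\one\{m_x>K\}=0 .
\]
\end{itemize}
By the ergodic theorem, (E) holds for almost every realization of a stationary ergodic sequence with $E[m_0]<\infty$, and then $D=1/E[m_0]$. The model of \cite{XZ2} is the case $c_x\equiv D=1/2$.

Let $\P$ be the law of the process started from a measure $\mu_N$, and put $\rho_t(x)=\E\eta_t(x)$. We omit the dependence of these objects on $N$. Except in Theorem \ref{thm:gen}, we assume the following.
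\begin{itemize}
\item[(I)] The $\mu_N$ are product measures, and there are measurable $\gamma,v:\R\to[0,1]$ such that, for every $G\in L^1(\R)$,
\[
\int_\R G(u)\rho_0([uN])\,du\to\int_\R G\gamma\,du,\qquad
\int_\R G(u)\chi\big(\rho_0([uN])\big)\,du\to\int_\R Gv\,du .
\]
\end{itemize}
By weak-$*$ compactness, \emph{every} sequence of product measures satisfies (I) along a subsequence. If $\rho_0(x)=\gamma(x/N)$ with $\gamma$ continuous almost everywhere, then $v=\chi(\gamma)$. For deterministic configurations, $v=0$.

Let $B$ be a Brownian motion with $\Var B_t=2Dt$, and let $p_t(u)=(4\pi Dt)^{-1/2}e^{-u^2/(4Dt)}$. The hydrodynamic density at time $t>0$ is $\gamma_t=p_t*\gamma$.

\subsection{MDP for the current}
Let $J_{x-1,x}(t)$ be the number of jumps from $x-1$ to $x$, minus the number of jumps from $x$ to $x-1$, up to time $t$. The \emph{height function} is defined by
\[
h_t(0)=J_{-1,0}(t),\qquad h_t(x)-h_t(x+1)=\eta_t(x).
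\]
Conservation of particles gives $J_{x-1,x}(t)=h_t(x)-h_0(x)$, so $h$ records all the currents. Put $H_t(x)=\E h_t(x)$. Fix $T,L>0$, let $\Lambda=[0,T]\times[-L,L]$, and define
\[
Z^N(t,u)=\frac1{a_N}\,\bar h_{tN^2}([uN]).
\]

In the Hilbert space $\Hcal=L^2(\R)\oplus L^2([0,T]\times\R)$, consider the vectors $g_{t,u}=(g^0_{t,u},g^1_{t,u})$, where
\begin{equation}\label{g}
\begin{aligned}
g^0_{t,u}(\xi)&=\sqrt{v(\xi)}\,\big[P(u+B_t\le\xi)-\one\{\xi\ge0\}\big],\\
g^1_{t,u}(s,\xi)&=\sqrt{2D\chi(\gamma_s(\xi))}\;p_{t-s}(\xi-u)\,\one\{s<t\}.
\end{aligned}
\end{equation}
With the convention $\inf\emptyset=+\infty$, set
\begin{align*}
\Ical(f)&=\inf\big\{\tfrac12\|\theta\|_\Hcal^2:\ f(t,u)=\langle g_{t,u},\theta\rangle\text{ for all }(t,u)\in\Lambda\big\},&&f\in\Bcal(\Lambda),\\
\Ical_{cur}(f)&=\inf\big\{\tfrac12\|\theta\|_\Hcal^2:\ f(t)=\langle g_{t,0},\theta\rangle\text{ for all }t\in[0,T]\big\},&&f\in\Bcal([0,T]).
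\end{align*}

\begin{theorem}\label{thm:cur}
Assume {\rm(E)} and {\rm(I)}, and let $\sqrt N\ll a_N\ll N$. Then $Z^N$ satisfies the MDP in $\Bcal(\Lambda)$ with rate function $\Ical$. In particular, $\{\bar J_{-1,0}(tN^2)/a_N:0\le t\le T\}$ satisfies the MDP in $\Bcal([0,T])$ with rate function $\Ical_{cur}$.
\end{theorem}

\subsection{MDP for the tagged particle}
We now require a particle at the origin and a positive density around it.
\begin{itemize}
\item[(T)] We have $\rho_0(0)=1$, and there are $\kappa>0$ and $0\le d_N\ll a_N$ such that $\sum_{x\in I}\rho_0(x)\ge\kappa|I|-d_N$ for every interval of integers $I\subset[-\kappa N,\kappa N]$.
\end{itemize}
Some condition of this kind is necessary, since the rightmost particle of a step configuration has Gumbel fluctuations on a different scale \cite{CS}.

Let $X(t)$ be the position of the particle which starts at the origin. Let $\hh_0(u)=-\int_0^u\gamma$ and $\hh_t(u)=E\,\hh_0(u+B_t)$. By Lemma \ref{lem:curve}, $\hh_t$ has a unique zero $u_t$, which is the hydrodynamic position of the tagged particle. Define
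\[
x_N(t)=\max\{x\in\Z:H_{tN^2}(x)\ge0\},\qquad X^N(t)=\frac{X(tN^2)-x_N(t)}{a_N},
\]
and
\[
\Ical_{tag}(f)=\inf\Big\{\tfrac12\|\theta\|_\Hcal^2:\ f(0)=0,\ f(t)=\frac{\langle g_{t,u_t},\theta\rangle}{\gamma_t(u_t)}\text{ for all }t\in(0,T]\Big\}.
\]
When (T) is assumed, we take $L>\max_{t\le T}|u_t|$. For a function $f$ on $\Lambda$ we then put $\Psi f(0)=0$ and $\Psi f(t)=f(t,u_t)/\gamma_t(u_t)$ for $0<t\le T$.

\begin{theorem}\label{thm:tag}
Assume {\rm(E)}, {\rm(I)} and {\rm(T)}, and let $\sqrt N\ll a_N\ll N$. Then $X^N$ satisfies the MDP in $\Bcal([0,T])$ with rate function $\Ical_{tag}$. The pair $(Z^N,X^N)$ also satisfies the MDP. Its rate function equals $\Ical(f)$ at $(f,\Psi f)$ and is infinite elsewhere.
\end{theorem}

Proposition \ref{prop:flat} shows that these two theorems contain those of \cite{XZ2}.

\begin{remark}
Neither end of the range of scales can be moved. For $a_N=N$ the rate functions are no longer quadratic \cite{SV,IMS}. For $a_N=\sqrt N$ one has convergence in law instead. Indeed, Proposition \ref{prop:tight} and Lemmas \ref{lem:fd} and \ref{lem:tag} are proved for $\sqrt N\le a_N\ll N$. When $a_N=\sqrt N$, they show that $(Z^N,X^N)$ converges in law to $(Z,\Psi Z)$, where $Z$ is the continuous centered Gaussian field with covariance $\langle g_z,g_{z'}\rangle$. In particular, the central limit theorem of \cite{JL2} for the tagged particle holds under (T) at the level of paths.
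\end{remark}

\subsection{MDP for dependent initial measures}
Let $\Bcal_*$ be the space of functions on $\R$ with finite norm $\sup_u|f(u)|/(1+u^2)$. For continuous $f_0\in\Bcal_*$, put $\Scal f_0(t,u)=Ef_0(u+B_t)$. Denote by $\Ical_{dyn}$ the function $\Ical$ with $v=0$.

\begin{theorem}\label{thm:gen}
Assume {\rm(E)}, and let $\sqrt N\ll a_N\ll N$. Let $\mu_N$ be arbitrary probability measures for which the first limit in {\rm(I)} holds. Suppose that $Z^N(0,\cdot)$ satisfies the MDP in $\Bcal_*$ with a rate function $\Ical_0$ which is finite only on continuous functions. Then $Z^N$ satisfies the MDP in $\Bcal(\Lambda)$ with rate function
\[
\widetilde\Ical(f)=\inf\big\{\Ical_0(f_0)+\Ical_{dyn}(f-\Scal f_0):\ \Ical_0(f_0)<\infty\big\}.
\]
If {\rm(T)} holds as well, then $X^N$ satisfies the MDP with rate function $\varphi\mapsto\inf\{\widetilde\Ical(f):\Psi f=\varphi\}$.
\end{theorem}

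\subsection{Law of the iterated logarithm}
Let $\nu_\rho$ be the Bernoulli product measure of density $\rho\in(0,1)$, and let $\nu_\rho^*=\nu_\rho(\,\cdot\mid\eta(0)=1)$.

\begin{theorem}\label{thm:lil}
Assume {\rm(E)}. Start the process from a fixed product measure for which the limits of $n^{-1}\sum_{x=1}^n\rho_0(\pm x)$ and $n^{-1}\sum_{x=1}^n\chi(\rho_0(\pm x))$ exist, so that {\rm(I)} holds with $\gamma$ and $v$ constant on each half-line. Let $a_N=\sqrt{N\log\log N}$, and let $N\to\infty$ through the real numbers. Then, almost surely,
\[
\dist(Z^N,\{\Ical\le1\})\to0,
\]
and every element of $\{\Ical\le1\}$ is a limit point of $Z^N$. Under {\rm(T)}, the same holds for $X^N$ and $\{\Ical_{tag}\le1\}$. In particular, under $\nu_\rho^*$, almost surely
\[
\limsup_{t\to\infty}\frac{X(t)}{t^{1/4}\sqrt{2\log\log t}}
=\frac1\rho\limsup_{t\to\infty}\frac{J_{-1,0}(t)}{t^{1/4}\sqrt{2\log\log t}}
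=\bigg(2\sqrt{\frac D\pi}\;\frac{1-\rho}\rho\bigg)^{1/2}.
\]
\end{theorem}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{An auxiliary random walk}
Let $Y$ be the walk which jumps from $x$ to each of $x\pm1$ at rate $c_x$. Its generator is $c_x\Delta$, where $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. Write $\bP_x$ for its law, $Q_t$ for its semigroup and $q_t(x,y)$ for its transition probabilities. The measure $m$ is reversible, so $k_t(x,y)=q_t(x,y)/m_y$ is symmetric. Since $Y$ is a martingale with unit jumps occurring at rate at most $2$,
\begin{equation}\label{mom}
\bE_x(Y_t-x)^2\le2t,\qquad\bE_x(Y_t-x)^4\le C(t+t^2).
\end{equation}
The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
{\rm(i)} For $t>0$ and $x,y,y'\in\Z$,
\[
\sum_{z}m_zk_t(x,z)^2\le t^{-1/2},\qquad k_t(x,y)\le(2/t)^{1/2},\qquad|k_t(x,y)-k_t(x,y')|\le t^{-3/4}|y-y'|^{1/2}.
\]
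{\rm(ii)} Let $t_N\to t\ge0$ and $z_N/N\to u$. Under $\bP_{z_N}$, the variable $Y_{t_NN^2}/N$ converges in law to $u+B_t$. If moreover $t>0$ and $y_N/N\to\xi$, then $Nk_{t_NN^2}(z_N,y_N)\to Dp_t(\xi-u)$.
\end{lemma}

Let $P_t$ be the semigroup of the exclusion process with a single particle, so that $\rho_t=P_t\rho_0$. Applying its generator to $\one\{z\le x\}$ in the variable $x$, or the generator of $Y$ in the variable $z$, gives the same result $c_z(\one\{x=z-1\}-\one\{x=z\})$. Hence $P_t\one_{[z,\infty)}(x)=\bP_z(Y_t\le x)$. By \eqref{mom} and Chebyshev's inequality,
\begin{equation}\label{exit}
P_t\one_{\{y:\,|y-x|\ge n\}}(x)\le4t/n^2,\qquad n>0 .
\end{equation}

\subsection{Martingale decomposition}
The processes
\[
M_x(t)=J_{x-1,x}(t)-\int_0^tc_x\big(\eta_s(x-1)-\eta_s(x)\big)\,ds
\]
are martingales without common jumps. Since $\eta(x-1)-\eta(x)=\Delta h(x)$, we have
\[
dh_t(x)=c_x\Delta h_t(x)\,dt+dM_x(t).
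\]
Integration by parts applied to $r\mapsto Q_{t-r}h_r(x)$ gives, for $s\le t$,
\begin{equation}\label{duhamel}
h_t(x)=Q_{t-s}h_s(x)+\sum_y\int_s^tq_{t-r}(x,y)\,dM_y(r).
\end{equation}
The sums converge absolutely, because $q_r(x,\cdot)$ has Poisson tails, $h_r$ is $1$-Lipschitz, and the total variation of $M_y$ on $[0,t]$ has mean at most $2t$. In particular $H_t=Q_{t-s}H_s$. From $h(x')-h(y)=\sum_z\eta(z)(\one\{x'\le z\}-\one\{y\le z\})$ we also get
\begin{equation}\label{linear}
Q_rh_s(x)-h_s(y)=\sum_z\big[\bP_x(Y_r\le z)-\one\{y\le z\}\big]\,\eta_s(z).
\end{equation}

Put $\zeta_s(y)=(\eta_s(y-1)-\eta_s(y))^2$ and $\Phi(a)=e^a-1-a$. For deterministic weights $w_s(y)$ with $\sup_s\sum_y|w_s(y)|<\infty$, let
\begin{gather*}
\Mcal^w_t=\sum_y\int_0^tw_s(y)\,dM_y(s),\qquad V^w_t=\sum_y\int_0^tc_yw_s(y)^2\zeta_s(y)\,ds,\\
\Gamma^w_t=\sum_y\int_0^tc_y\,\Phi\big(w_s(y)(\eta_s(y-1)-\eta_s(y))\big)\,ds .
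\end{gather*}
By It\^o's formula, $\exp\{\Mcal^w_t-\Gamma^w_t\}$ is a local martingale. On bounded time intervals $\Gamma^{2w}$ is bounded, so this local martingale is bounded in $L^2$ and is a true martingale. Moreover,
\begin{equation}\label{Gamma}
0\le\Gamma^w_t\le V^w_t\quad\text{and}\quad\big|\Gamma^w_t-\tfrac12V^w_t\big|\le\|w\|_\infty V^w_t\qquad\text{if }\|w\|_\infty\le1 .
\end{equation}

\subsection{Negative association}
We use the following result of \cite[Theorems 4.9 and 5.2]{BBL}. If a symmetric exclusion process with bounded rates starts from a product measure, then its law at any time is strongly Rayleigh, and hence negatively associated. This means that any two increasing functions of disjoint finite sets of coordinates have nonpositive covariance.

Let $\|F\|_{\rm sg}$ be the least $\sigma\ge0$ such that $\E e^{\lambda\bar F}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. By H\"older's inequality this is a seminorm. By Jensen's inequality, $\|\int_0^tF_s\,ds\|_{\rm sg}\le t\sup_s\|F_s\|_{\rm sg}$.

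\begin{lemma}\label{lem:NA}
For every product initial measure, every $t\ge0$ and every $\beta\in\ell^1(\Z)$,
\[
\Big\|\sum_x\beta_x\eta_t(x)\Big\|_{\rm sg}\le\|\beta\|_{\ell^2},\qquad\Big\|\sum_x\beta_x\zeta_t(x)\Big\|_{\rm sg}\le2\|\beta\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $F_j$ be increasing $\{0,1\}$-valued functions of disjoint finite sets of coordinates of $\eta_t$, and let $\beta_j\ge0$. For either sign of $\lambda$, negative association gives $\E\prod_je^{\lambda\beta_j\bar F_j}\le\prod_j\E e^{\lambda\beta_j\bar F_j}$. Hoeffding's lemma then yields $\|\sum_j\beta_jF_j\|_{\rm sg}\le\frac12\|\beta\|_{\ell^2}$. The first bound follows by splitting the sum according to the sign of $\beta_x$. For the second, write
\[
\zeta(x)=\max\{\eta(x-1),\eta(x)\}-\min\{\eta(x-1),\eta(x)\},
\]
and split each of the two resulting sums according to the sign of $\beta_x$ and the parity of $x$.
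\end{proof}

\subsection{Local equilibrium}
Assumption (I) gives no local information at time zero. The next lemma shows that the dynamics supplies it at positive times.

\begin{lemma}\label{lem:LE}
As $N\to\infty$:
\begin{enumerate}
\item[\rm(i)] $N^{-1}H_{tN^2}([uN])\to\hh_t(u)$, locally uniformly on $[0,\infty)\times\R$;
\item[\rm(ii)] $\rho_{tN^2}([uN])\to\gamma_t(u)$, locally uniformly on $(0,\infty)\times\R$;
\item[\rm(iii)] $N^{-1}\sum_{|x|\le AN}m_x\,\big|\E\zeta_{tN^2}(x)-2\chi(\gamma_t(x/N))\big|\to0$ for all $t,A>0$.
\end{enumerate}
Statements {\rm(i)} and {\rm(ii)} hold for arbitrary initial measures satisfying the first limit in {\rm(I)}.
\end{lemma}

\begin{proof}
(i) The function $H_0$ is $1$-Lipschitz and vanishes at $0$. By (I), $N^{-1}H_0([uN])\to\hh_0(u)$ locally uniformly. Now use $H_t=Q_tH_0$, Lemma \ref{lem:kernel}(ii) and \eqref{mom}.

(ii) For $R\ge1$, let $\eta^R$ start from $\eta_0\one_{[-RN,RN]}$ and perform the same exchanges as $\eta$. Then $\eta^R\le\eta$, and by \eqref{exit},
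\begin{equation}\label{trunc}
\E\big|\eta_{tN^2}(x)-\eta^R_{tN^2}(x)\big|\le16t/R^2\qquad\text{for }|x|\le RN/2 .
\end{equation}
For sets $S\subset\Z$ with $n$ elements, put $\psi_t(S)=\E\prod_{x\in S}\eta^R_{tN^2}(x)$. By self-duality \cite[Chapter VIII]{Li85}, $\psi_t$ is the image of $\psi_0$ under the $n$-particle exclusion semigroup at time $tN^2$. This semigroup is self-adjoint for the counting measure, and $\|\psi_0\|_{\ell^2}^2\le(3RN)^n$. The spectral theorem therefore gives
\begin{equation}\label{dirichlet}
\sum_{\{S,S'\}}c(S,S')\big(\psi_t(S)-\psi_t(S')\big)^2\le\frac{(3RN)^n}{tN^2}.
\end{equation}
The sum is over pairs of sets which differ by the move of one point across a bond, and $c(S,S')$ is the conductance of that bond. For $n=1$ and $x<y$, the Cauchy--Schwarz inequality yields
\[
|\psi_t(\{x\})-\psi_t(\{y\})|^2\le\frac{3R}{tN}\sum_{x<z\le y}m_z .
\]
By (E), the right side is $3R(y-x)/(tDN)+o(1)$, locally uniformly in $t>0$, $x/N$ and $y/N$. Together with \eqref{trunc} for large $R$, this shows that the functions $u\mapsto\rho_{tN^2}([uN])$ are asymptotically equicontinuous, locally uniformly in $t>0$ and $u$. By (i), their averages over intervals converge to those of $-\hh_t'=\gamma_t$. This proves (ii).

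(iii) Fix $j\ge2$. Join $\{x-1,x\}$ to $\{x-1,x-1+j\}$ by moving the right point. These paths have no common edge for different $x$. Hence \eqref{dirichlet} with $n=2$ gives
\[
\sum_{|x|\le AN}\big|\psi_t(\{x-1,x\})-\psi_t(\{x-1,x-1+j\})\big|\le\frac{3R}{\sqrt t}\Big(\sum_{|x|\le AN}\sum_{i=1}^{j-1}m_{x+i}\Big)^{1/2}=O(\sqrt N).
\]
Let
\[
\sigma^N_j=\frac1N\sum_{|x|\le AN}\Cov\big(\eta_{tN^2}(x-1),\eta_{tN^2}(x-1+j)\big).
\]
The last bound, (ii), and \eqref{trunc} with $R\to\infty$ show that $\sigma^N_j-\sigma^N_1\to0$. Thus, for fixed $\ell\ge2$,
\[
0\le\frac1N\sum_{|x|\le AN}\Var\Big(\sum_{i=1}^\ell\eta_{tN^2}(x+i)\Big)\le\frac{A\ell}2+\ell(\ell-1)\sigma^N_1+o(1).
\]
Since $\ell$ is arbitrary, $\liminf_N\sigma^N_1\ge0$. Every covariance in $\sigma^N_1$ is nonpositive, so the sum of their absolute values is $o(N)$. Together with (ii), this proves (iii) without the weights $m_x$. The second condition in (E) allows us to insert them.
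\end{proof}

\begin{lemma}\label{lem:curve}
Assume {\rm(T)} and the first limit in {\rm(I)}. Then $\hh_t$ has a unique zero $u_t$, the map $t\mapsto u_t$ is continuous, $u_0=0$, and $\inf_{0<t\le T}\gamma_t(u_t)>0$. Moreover, $x_N(t)/N\to u_t$ uniformly on $[0,T]$, and
\begin{equation}\label{slope}
H_s(x)-H_s(x')\ge\tfrac\kappa2(x'-x)-d_N\qquad\text{if } s\le\tfrac{\kappa^2N^2}{32}\text{ and }-\tfrac{\kappa N}2\le x\le x'\le\tfrac{\kappa N}2 .
\end{equation}
\end{lemma}

\begin{proof}
By (T), $\gamma\ge\kappa$ almost everywhere on $[-\kappa,\kappa]$. Hence $\hh_0$ is positive on $(-\infty,0)$ and negative on $(0,\infty)$. For $t>0$, the function $\hh_t$ is strictly decreasing and has the same limits at $\pm\infty$ as $\hh_0$. So each $\hh_t$ has exactly one zero, and changes sign there. The joint continuity of $\hh$ gives the continuity of $u_t$, and then $\liminf_{t\downarrow0}\gamma_t(u_t)\ge\kappa$. For each $\eps>0$, the values $\hh_t(u_t\pm\eps)$ are bounded away from zero on $[0,T]$. Since $H_s$ is nonincreasing, Lemma \ref{lem:LE}(i) gives the convergence of $x_N(t)/N$.

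Let $W=[-\kappa N,\kappa N]\cap\Z$, and let $\hat h$ be the height function of the configuration $\one_W$. By (T),
\[
H_0(y)-H_0(y')\ge\kappa\big(\hat h(y)-\hat h(y')\big)-d_N\qquad\text{for all }y\le y'.
\]
Run two copies of $Y$ from $x\le x'$, independently until they meet and together afterwards. They remain ordered, so taking expectations gives
\[
H_s(x)-H_s(x')\ge\kappa\big(Q_s\hat h(x)-Q_s\hat h(x')\big)-d_N=\kappa\sum_{x\le z<x'}P_s\one_W(z)-d_N .
\]
In the range of \eqref{slope}, each $P_s\one_W(z)$ is at least $1/2$ by \eqref{exit}.
\end{proof}

\section{Variational formula for the rate function}\label{sec:var}

The functions $\Ical$, $\Ical_{cur}$ and $\Ical_{tag}$ have a common form. Given a compact metric space $S$ and a continuous map $z\mapsto e_z$ from $S$ to a Hilbert space, define
\[
\Ical_e(f)=\inf\big\{\tfrac12\|\theta\|^2:\ f(z)=\langle e_z,\theta\rangle\text{ for all }z\in S\big\},\qquad f\in\Bcal(S).
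\]
We check in Appendix \ref{app:cov} that $(t,u)\mapsto g_{t,u}$ is continuous. Since $g_{0,0}=0$, Lemma \ref{lem:curve} shows that $t\mapsto g_{t,u_t}/\gamma_t(u_t)$, extended by $0$ at $t=0$, is continuous as well.

\begin{proposition}\label{prop:var}
The level set $\{\Ical_e\le\alpha\}$ consists of the functions $z\mapsto\langle e_z,\theta\rangle$ with $\|\theta\|^2\le2\alpha$. It is a compact set of continuous functions. Moreover,
\begin{equation}\label{dual}
\Ical_e(f)=\sup\Big\{\sum_{i=1}^n\beta_if(z_i)-\frac12\sum_{i,j=1}^n\beta_i\beta_j\langle e_{z_i},e_{z_j}\rangle:\ n\ge1,\ z_i\in S,\ \beta_i\in\R\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
When finite, the infimum is taken over a closed affine subspace and is attained. This identifies the level set. That set is bounded and equicontinuous, and it is closed because balls are weakly compact. Hence it is compact.

The inequality $\langle e,\theta\rangle-\frac12\|e\|^2\le\frac12\|\theta\|^2$ shows that the supremum in \eqref{dual} is at most $\Ical_e(f)$. Conversely, suppose that the supremum is $\alpha<\infty$. Scaling $\beta$ gives $|\sum_i\beta_if(z_i)|\le\sqrt{2\alpha}\,\|\sum_i\beta_ie_{z_i}\|$. By Riesz's theorem, $f(z)=\langle e_z,\theta\rangle$ for some $\theta$ with $\|\theta\|^2\le2\alpha$.
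\end{proof}

Thus $\Ical_e$ depends only on the kernel $\langle e_z,e_{z'}\rangle$. Let $\Ical_{path}$ be the function associated with the kernel $\frac12(\sqrt t+\sqrt s-\sqrt{|t-s|})$ on $[0,T]$. It is the rate function of the fractional Brownian motion of Hurst index $1/4$. Taking for $e_t$ the Volterra kernel of that process gives the definition used in \cite{XZ2}.

\begin{proposition}\label{prop:flat}
Suppose that $\gamma\equiv\rho\in(0,1)$ and that $v$ is constant. Then $u_t=0$, $\Ical_{tag}=\rho^2\Ical_{cur}$, and
\begin{equation}\label{cov}
\langle g_{t,0},g_{s,0}\rangle=\sqrt{\frac D\pi}\,\Big\{v\big(\sqrt t+\sqrt s-\sqrt{t+s}\big)+\chi(\rho)\big(\sqrt{t+s}-\sqrt{|t-s|}\big)\Big\}.
\end{equation}
If $\sup_x|H_0(x)+\rho x|\ll a_N$, then the centerings of $J_{-1,0}$ and $X$ may be omitted in Theorems \ref{thm:cur}, \ref{thm:tag} and \ref{thm:lil}. This applies to $\nu_\rho$ and $\nu_\rho^*$, for which
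\[
\Ical_{cur}=\frac{\Ical_{path}}{2\sqrt{D/\pi}\,\rho(1-\rho)},\qquad\Ical_{tag}=\frac{\rho\,\Ical_{path}}{2\sqrt{D/\pi}\,(1-\rho)} .
\]
\end{proposition}

\begin{proof}
Here $\hh_t(u)=-\rho u$, which gives the first two claims. Formula \eqref{cov} is computed in Appendix \ref{app:cov}. Linear functions are invariant under $Q_t$, so
\[
\sup_{t,x}|H_t(x)+\rho x|\le\sup_x|H_0(x)+\rho x|.
\]
Under the stated condition, $\E J_{-1,0}(tN^2)$ and $x_N(t)$ are therefore $o(a_N)$, uniformly in $t$. For $\nu_\rho$ and $\nu_\rho^*$ the right side above is at most $1$, and $v=\chi(\rho)$. The last claim then follows from \eqref{dual} and \eqref{cov}.
\end{proof}

For $D=1/2$ these are the rate functions of \cite[Theorems 2.1 and 2.2]{XZ2}. The uniform topology is finer than the Skorohod topology, so those theorems are special cases of ours.

\section{Exponential tightness}\label{sec:tight}

This section uses only that $0<c_x\le1$ and that the initial measure is a product. For $f\in\Bcal(\Lambda)$, let
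\[
\omega_\delta(f)=\sup\big\{|f(t,u)-f(s,u')|:\ |t-s|\le\delta^2,\ |u-u'|\le\delta\big\}.
\]

\begin{proposition}\label{prop:tight}
If $\sqrt N\le a_N\ll N$, then for every $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1{b_N}\log\P\big(\omega_\delta(Z^N)>\eps\big)=-\infty .
\]
\end{proposition}

\subsection{Two exponential estimates}
The first estimate controls a single increment.

\begin{lemma}\label{lem:incr}
For $0\le s\le t$, $x,y\in\Z$ and $|\lambda|\le1$,
\[
\log\E\exp\big\{\lambda(\bar h_t(x)-\bar h_s(y))\big\}\le3\lambda^2\big(\sqrt{t-s}+|x-y|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{duhamel} and \eqref{linear}, $h_t(x)-h_s(y)$ is the sum of $\sum_z\beta_z\eta_s(z)$ and a martingale increment over $[s,t]$. Here $\beta_z=\bP_x(Y_{t-s}\le z)-\one\{y\le z\}$, and
\[
\sum_z\beta_z^2\le\sum_z|\beta_z|=\bE_x|Y_{t-s}-y|\le|x-y|+\sqrt{2(t-s)} .
\]
The weights of the martingale are at most $1$. Since $c_zq_r(x,z)^2=m_zk_r(x,z)^2$, Lemma \ref{lem:kernel}(i) bounds its bracket by $2\sqrt{t-s}$. By \eqref{Gamma}, its Laplace transform at $\lambda$, conditionally on the process up to time $s$, is at most $\exp\{2\lambda^2\sqrt{t-s}\}$. It remains to apply Lemma \ref{lem:NA} to $\sum_z\beta_z\eta_s(z)$.
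\end{proof}

The second estimate controls a whole space-time cell.

\begin{lemma}\label{lem:cell}
For $s\ge0$, $x\in\Z$, $a>0$ and every integer $\ell\ge1$,
\[
\P\Big(\sup_{0\le r\le\ell^2,\ |y-x|\le\ell}|\bar h_{s+r}(y)-\bar h_s(x)|>7\ell+a\Big)\le2e^{\ell-a}.
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=(\ell-|y-x|)^+$ and $\Sigma=\sum_ym_y\phi(y)\ge\ell^2$. Put $w(y)=m_y\phi(y)/\Sigma$ and $G_t=\sum_yw(y)h_t(y)$. Since $h_t$ is $1$-Lipschitz, $|G_t-h_t(x)|\le\ell$. Hence, for $|y-x|\le\ell$,
\[
|h_{s+r}(y)-h_s(x)|\le3\ell+|G_{s+r}-G_s| .
\]
The martingale part of $G$ is $\Mcal^w$, and its drift is
\[
\frac1\Sigma\sum_y\phi(y)\Delta h_t(y)=\frac{h_t(x-\ell)+h_t(x+\ell)-2h_t(x)}\Sigma .
\]
This is at most $1/\ell$ in absolute value. In the cell we also have $|H_{s+r}(y)-H_s(x)|\le\bE_y|Y_r-x|\le3\ell$. So the supremum in the statement is at most $7\ell+\sup_{r\le\ell^2}|\Mcal^w_{s+r}-\Mcal^w_s|$.

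Finally, $0\le w\le1$ and $\sum_yc_yw(y)^2\le\ell/\Sigma\le1/\ell$. By \eqref{Gamma}, $\Gamma^{\pm w}$ increases by at most $\ell$ on $[s,s+\ell^2]$. The maximal inequality for the two exponential martingales gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tight}}
Fix $\delta\in(0,1/4]$. Put $\ell_j=2^j$ and $r_j=\ell_j/N$. Let $j_0$ and $j_1$ be the least integers such that
\[
r_{j_0}\ge\lambda_N^{4/3},\qquad r_{j_1}\ge2\delta .
\]
For large $N$ we have $0\le j_0\le j_1$, $r_{j_1}\le4\delta$, and $\ell_{j_0}\le2a_N\lambda_N^{1/3}\ll a_N$.

For $j_0\le j\le j_1$, let $\mathbb G_j$ be the set of points of $\ell_j^2\Z\times\ell_j\Z$ which lie in $[0,TN^2]\times[-(L+2)N,(L+2)N]$. Call $(t,x),(s,y)\in\mathbb G_j$ \emph{adjacent} if $\sqrt{|t-s|}+|x-y|\le4\ell_j$. There are at most $Cr_j^{-3}$ adjacent pairs. By the choice of $j_0$, the number $\lambda=\lambda_Nr_j^{-3/4}/24$ is at most $1$. For an adjacent pair, Lemma \ref{lem:incr} thus gives
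\[
\P\big(|\bar h_t(x)-\bar h_s(y)|>a_Nr_j^{1/4}\big)\le2\exp\big\{-\lambda a_Nr_j^{1/4}+12\lambda^2Nr_j\big\}=2\exp\big\{-b_Nr_j^{-1/2}/48\big\}.
\]
Since $b_N\ge1$, the probability that such an event occurs for some $j$ and some adjacent pair is at most
\begin{equation}\label{bad1}
C\sum_{j=j_0}^{j_1}r_j^{-3}\exp\big\{-b_Nr_j^{-1/2}/48\big\}\le C\exp\big\{-b_N\delta^{-1/2}/192\big\}.
\end{equation}

Next, apply Lemma \ref{lem:cell} at every point of $\mathbb G_{j_0}$, with $\ell=\ell_{j_0}$ and $a=\delta^{1/4}a_N/2$. For large $N$, the probability that one of the corresponding suprema exceeds $\delta^{1/4}a_N$ is at most
\begin{equation}\label{bad2}
CN^3\exp\{-\delta^{1/4}a_N/3\}.
\end{equation}

Suppose that none of the events counted in \eqref{bad1} and \eqref{bad2} occurs. For $z=(t,u)\in\Lambda$, let $\pi_jz\in\mathbb G_j$ be obtained by rounding down both coordinates of $(tN^2,[uN])$. For $j<j_1$, the points $\pi_jz$ and $\pi_{j+1}z$ are adjacent in $\mathbb G_j$. If $z,z'$ are as in the definition of $\omega_\delta$, then $\pi_{j_1}z$ and $\pi_{j_1}z'$ are adjacent in $\mathbb G_{j_1}$. Therefore
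\[
\omega_\delta(Z^N)\le2\delta^{1/4}+2\sum_{j=j_0}^{j_1}r_j^{1/4}\le C_1\delta^{1/4},
\]
where $C_1$ is an absolute constant. Since $a_N\gg b_N+\log N$, the term \eqref{bad2} is negligible at speed $b_N$. So the upper limit in the proposition is at most $-\delta^{-1/2}/192$ as soon as $C_1\delta^{1/4}\le\eps$. \qed

\section{Proof of Theorems \ref{thm:cur}--\ref{thm:lil}}\label{sec:proofs}

We need two more lemmas, both valid for $\sqrt N\le a_N\ll N$. The first gives the finite-dimensional MDP. The second is a pathwise statement, which expresses the tagged particle through the height function.

\begin{lemma}\label{lem:fd}
Assume {\rm(I)}. For all $z_1,\dots,z_n\in\Lambda$ and $\beta_1,\dots,\beta_n\in\R$,
\[
\lim_{N\to\infty}\frac1{b_N}\log\E\exp\Big\{b_N\sum_{i=1}^n\beta_iZ^N(z_i)\Big\}=\frac12\Big\|\sum_{i=1}^n\beta_ig_{z_i}\Big\|_\Hcal^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:tag}
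Assume {\rm(T)} and the first limit in {\rm(I)}. Let $\mathcal K\subset\Bcal(\Lambda)$ be a compact set of continuous functions vanishing at $(0,0)$. For every $\eps>0$ there are $\delta>0$ and $N_0$ such that, for all $N\ge N_0$ and $f\in\mathcal K$,
\[
\|Z^N-f\|<\delta\quad\Longrightarrow\quad\|X^N-\Psi f\|<\eps .
\]
\end{lemma}

We first deduce the two main theorems. Write $\Lbb_\alpha=\{\Ical\le\alpha\}$.

\begin{proof}[Proof of Theorems \ref{thm:cur} and \ref{thm:tag}]
Let $S\subset\Lambda$ be finite. The limit in Lemma \ref{lem:fd} is finite and differentiable in $\beta$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the restriction $Z^N|_S$ satisfies the MDP, with the Legendre transform of that limit as rate function. By Proposition \ref{prop:var}, the level sets of this rate function are $\{f|_S:f\in\Lbb_\alpha\}$.

Fix $\alpha,\eps>0$. By Propositions \ref{prop:var} and \ref{prop:tight}, we can choose $\delta>0$ such that $\omega_\delta\le\eps$ on $\Lbb_\alpha$ and, for large $N$,
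\[
\P\big(\omega_\delta(Z^N)>\eps\big)\le e^{-(\alpha+1)b_N}.
\]
Choose $S$ so that every point of $\Lambda$ is within $\delta^2$ in time and $\delta$ in space of a point of $S$. On the event $\{\omega_\delta(Z^N)\le\eps\}$,
\[
\|Z^N-f\|\le\max_S|Z^N-f|+2\eps\qquad\text{for all }f\in\Lbb_\alpha .
\]
Hence the bounds \eqref{FW} for $Z^N|_S$ imply the same bounds for $Z^N$ and $f\in\Lbb_\alpha$, with $3\eps$ in place of $\eps$. As $\alpha$ and $\eps$ are arbitrary, $Z^N$ satisfies the MDP. Restriction to $u=0$ gives the statement about the current.

By Lemma \ref{lem:curve}, $\Psi$ is a bounded linear map. By Proposition \ref{prop:var}, $\{\Ical_{tag}\le\alpha\}=\Psi\Lbb_\alpha$. Lemma \ref{lem:tag} with $\mathcal K=\Lbb_\alpha$ now transfers \eqref{FW} from $Z^N$ to $(Z^N,X^N)$ and to $X^N$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fd}}
Write $z_i=(t_i,\xi_i)$ and $x_i=[\xi_iN]$. Let $F=\sum_i\beta_i\bar h_{t_iN^2}(x_i)$ and $\sigma^2=\|\sum_i\beta_ig_{z_i}\|_\Hcal^2$. We must show that $b_N^{-1}\log\E e^{\lambda_NF}\to\sigma^2/2$. Note that $\lambda_N^2N=b_N$ and $\lambda_N\to0$.

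By \eqref{duhamel} and \eqref{linear}, $F=F_0+\Mcal^w_{TN^2}$, where $F_0=\sum_y\alpha_y\bar\eta_0(y)$ and
\[
\alpha_y=\sum_i\beta_i\big[\bP_{x_i}(Y_{t_iN^2}\le y)-\one\{y\ge0\}\big],\qquad
w_s(y)=\sum_i\beta_i\,q_{t_iN^2-s}(x_i,y)\one\{s<t_iN^2\}.
\]
Let $V=V^w_{TN^2}$. We have $\|w\|_\infty\le C$ and
\begin{equation}\label{wbound}
c_yw_s(y)^2\le C\sum_im_yk_{t_iN^2-s}(x_i,y)^2\,\one\{s<t_iN^2\}.
\end{equation}
So $V\le CN$ by Lemma \ref{lem:kernel}(i).

\medskip
\emph{Step 1: the initial part.} By \eqref{mom}, $|\alpha_{[\xi N]}|\le C/(1+\xi^2)$. By Lemma \ref{lem:kernel}(ii), for almost every $\xi$,
\[
\alpha_{[\xi N]}\to\sum_i\beta_i\big[P(\xi_i+B_{t_i}\le\xi)-\one\{\xi\ge0\}\big].
\]
The squares therefore converge in $L^1(\R)$. Independence, Taylor's formula and (I) give
\begin{equation}\label{initial}
\log\E e^{p\lambda_NF_0}=\frac{p^2\lambda_N^2}2\sum_y\alpha_y^2\chi(\rho_0(y))+O(\lambda_N^3N)=\frac{p^2b_N}2\Big\|\sum_i\beta_ig^0_{z_i}\Big\|_{L^2}^2+o(b_N)
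\end{equation}
for each fixed $p>0$.

\medskip
\emph{Step 2: the mean of the bracket.} For small $\delta>0$, let
\[
\mathcal R_\delta=\big\{(s,y):\ 0\le s\le TN^2,\ |y|\le N/\delta,\ |s/N^2-t_i|\ge\delta\text{ for all }i\big\}.
\]
The complement of $\mathcal R_\delta$ contributes at most $C\sqrt\delta\,N$ to $V$. Indeed, the excluded times have measure at most $2n\delta N^2$, so by \eqref{wbound} and Lemma \ref{lem:kernel}(i) they contribute at most $C\int_0^{2n\delta N^2}r^{-1/2}dr$. For the excluded sites, we integrate over $r\le TN^2$ the bound
\[
\sum_{|y|>N/\delta}m_yk_r(x_i,y)^2\le(2/r)^{1/2}\,\bP_{x_i}(|Y_r|>N/\delta)\le C\delta^2r^{-1/2}.
\]
By Lemma \ref{lem:kernel}(ii), uniformly over $(sN^2,y)\in\mathcal R_\delta$,
\begin{equation}\label{wlimit}
c_yw_{sN^2}(y)^2=\frac{m_y}{N^2}\bigg\{D^2\Big(\sum_i\beta_i\,p_{t_i-s}(y/N-\xi_i)\one\{s<t_i\}\Big)^2+o(1)\bigg\}.
\end{equation}
By (E), the measures $N^{-1}\sum_ym_y\delta_{y/N}$ converge vaguely to $D^{-1}d\xi$. We use Lemma \ref{lem:LE}(iii) and dominated convergence in $s$, and then let $\delta\to0$. This gives
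\begin{equation}\label{meanV}
\lim_{N\to\infty}\frac{\E V}N=\Big\|\sum_i\beta_ig^1_{z_i}\Big\|_{L^2}^2 .
\end{equation}

\medskip
\emph{Step 3: concentration of the bracket.} We claim that
\begin{equation}\label{concV}
\log\E\exp\{\vartheta\lambda_N^2\bar V\}=o(b_N)\qquad\text{for every fixed }\vartheta\in\R .
\end{equation}
Let $V'$ be the contribution to $V$ of the points $(s,y)\in\mathcal R_\delta$ with $m_y\le K$. By \eqref{wlimit}, $c_yw_s(y)^2\le C_\delta m_yN^{-2}$ on $\mathcal R_\delta$. Given $\eps>0$, choose $\delta$ small and then $K$ large. By Step 2 and the second condition in (E), we then have $0\le V-V'\le\eps N$ for all large $N$. By Lemma \ref{lem:NA},
\[
\|V'\|_{\rm sg}\le TN^2\cdot2C_\delta KN^{-2}(2N/\delta+1)^{1/2}=O(\sqrt N).
\]
So the left side of \eqref{concV}, which is nonnegative, is at most $|\vartheta|\eps b_N+O(\lambda_N^4N)$. Since $\lambda_N^4N=\lambda_N^2b_N=o(b_N)$, the claim follows.

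\medskip
\emph{Step 4: conclusion.} For fixed $p>0$, put
\[
\Theta_N(p)=\log\E\exp\big\{p\lambda_NF-\tfrac12p^2\lambda_N^2\bar V\big\}.
\]
The exponential martingale with weights $p\lambda_Nw$ has conditional mean one given $\eta_0$. By \eqref{Gamma}, $\Gamma^{p\lambda_Nw}_{TN^2}$ differs from $\frac12p^2\lambda_N^2V$ by at most $C\lambda_N^3N=o(b_N)$. Hence, by \eqref{initial} and \eqref{meanV},
\[
\Theta_N(p)=\log\E e^{p\lambda_NF_0}+\tfrac12p^2\lambda_N^2\,\E V+o(b_N)=\tfrac12p^2\sigma^2b_N+o(b_N).
\]
For conjugate exponents $p,p'>1$, H\"older's inequality gives
\begin{align*}
\log\E e^{\lambda_NF}&\le\frac1p\,\Theta_N(p)+\frac1{p'}\log\E\exp\Big\{\frac{pp'}2\lambda_N^2\bar V\Big\},\\
\Theta_N(1/p)&\le\frac1p\log\E e^{\lambda_NF}+\frac1{p'}\log\E\exp\Big\{-\frac{p'}{2p^2}\lambda_N^2\bar V\Big\}.
\end{align*}
By \eqref{concV}, all limit points of $b_N^{-1}\log\E e^{\lambda_NF}$ lie in $[\sigma^2/(2p),\,p\sigma^2/2]$. Let $p\downarrow1$. \qed

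\subsection{Proof of Lemma \ref{lem:tag}}
The relations $h_t(X(t))=0$ and $h_t(X(t)+1)=-1$ hold at time zero and are preserved by every jump. Since $h_t$ is nonincreasing,
\begin{equation}\label{order}
X(t)\ge y\iff h_t(y)\ge0 .
\end{equation}
By Lemma \ref{lem:curve}, $\Psi$ maps $\mathcal K$ continuously into the continuous functions on $[0,T]$. By compactness, it is therefore enough to prove the following. If, along a subsequence, we have realizations with $Z^N\to f\in\mathcal K$ and times $t_N\to t$, then $X^N(t_N)\to\Psi f(t)$.

Fix $\alpha\in\R$ and let $y_N=x_N(t_N)+[\alpha a_N]$. By \eqref{order}, we have $X(t_NN^2)\ge y_N$ if and only if
\begin{equation}\label{sign}
Z^N(t_N,y_N/N)+a_N^{-1}H_{t_NN^2}(y_N)\ge0 .
\end{equation}
Since $y_N/N\to u_t$, the first term tends to $f(t,u_t)$. By the definition of $x_N$, we have $0\le H_{t_NN^2}(x_N(t_N))<1$.

If $t>0$, Lemma \ref{lem:LE}(ii) shows that the second term in \eqref{sign} tends to $-\alpha\gamma_t(u_t)$. If $t=0$, then $f(t,u_t)=0$. In that case, by \eqref{slope}, the second term is at most $-\kappa\alpha/2+o(1)$ for $\alpha>0$, and at least $\kappa|\alpha|/2+o(1)$ for $\alpha<0$. In both cases, \eqref{sign} eventually holds if $\alpha<\Psi f(t)$, and eventually fails if $\alpha>\Psi f(t)$. Hence $X^N(t_N)\to\Psi f(t)$. \qed

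\subsection{Proof of Theorem \ref{thm:gen}}
We condition on $\eta_0$ and use the argument for mixtures of \cite{DiZ}. The level sets of $\widetilde\Ical$ are the images of compact sets under the continuous map $(f_0,f_1)\mapsto\Scal f_0+f_1$, so they are compact.

Let $\Ical_0(f_0)<\infty$. Consider, along a subsequence, configurations $\eta^N$ for which the corresponding values of $Z^N(0,\cdot)$ converge to $f_0$ in $\Bcal_*$. Since $a_N\ll N$, the Dirac masses at $\eta^N$ satisfy (I) with the same $\gamma$ and with $v=0$. Given $\eta_0=\eta^N$, write
\[
Z^N(t,u)=a_N^{-1}\big(h_{tN^2}-Q_{tN^2}h_0\big)([uN])+\bE_{[uN]}\,Z^N(0,Y_{tN^2}/N).
\]
Theorem \ref{thm:cur} applies to the first term. The second term is deterministic, and it converges to $\Scal f_0$ uniformly on $\Lambda$ by Lemma \ref{lem:kernel}(ii) and \eqref{mom}. So these conditional laws of $Z^N$ satisfy the MDP with rate function $\Ical_{dyn}(\cdot-\Scal f_0)$.

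Let $\Ocal$ and $\Ccal$ be an open and a closed set of the types appearing in \eqref{FW}. Let $\alpha_1$ and $\alpha_2$ be real numbers with
\[
\alpha_1>\inf_\Ocal\Ical_{dyn}(\cdot-\Scal f_0),\qquad\alpha_2<\inf_\Ccal\Ical_{dyn}(\cdot-\Scal f_0).
\]
For a sufficiently small open ball $U$ around $f_0$ and all large $N$, on the event $\{Z^N(0,\cdot)\in U\}$ we have, respectively,
\begin{equation}\label{cond}
\P(Z^N\in\Ocal\mid\eta_0)\ge e^{-\alpha_1b_N},\qquad\P(Z^N\in\Ccal\mid\eta_0)\le e^{-\alpha_2b_N}.
\end{equation}
Otherwise we could select configurations $\eta^N$ contradicting the previous paragraph. The first inequality, together with the lower bound for $Z^N(0,\cdot)$, proves the lower bound for $Z^N$.

For the upper bound, let $\alpha<\inf_\Ccal\widetilde\Ical$ and $\eps>0$. For each $f_0$ with $\Ical_0(f_0)\le\alpha$, apply the second inequality in \eqref{cond} with $\alpha_2=\alpha-\Ical_0(f_0)$. Shrink $U$ so that $\Ical_0\ge\Ical_0(f_0)-\eps$ on its closure. Then
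\[
\limsup_{N\to\infty}b_N^{-1}\log\P\big(Z^N\in\Ccal,\ Z^N(0,\cdot)\in U\big)\le-\alpha+\eps .
\]
Finitely many such balls cover $\{\Ical_0\le\alpha\}$. The probability that $Z^N(0,\cdot)$ lies outside their union is at most $e^{-(\alpha+o(1))b_N}$. This proves the upper bound.

Finally, since $Z^N(0,0)=0$, every $f$ with $\widetilde\Ical(f)<\infty$ vanishes at $(0,0)$. So Lemma \ref{lem:tag} transfers \eqref{FW} to $X^N$ as before. \qed

\subsection{Proof of Theorem \ref{thm:lil}}
\emph{Step 1: $Z^N$ approaches $\Lbb_1$.} Let $\eps>0$, $\vartheta>1$ and $N_k=\vartheta^k$. Since the level sets of $\Ical$ are compact, its infimum on $\{\dist(\cdot,\Lbb_1)\ge\eps\}$ is larger than $1$. As $e^{-b_{N_k}}=(k\log\vartheta)^{-1}$, Theorem \ref{thm:cur} and the Borel--Cantelli lemma show that $\dist(Z^{N_k},\Lbb_1)\to0$ almost surely. For $N=rN_k$ with $\vartheta^{-1}\le r\le1$,
\[
Z^N(t,u)=\frac{a_{N_k}}{a_N}\,Z^{N_k}(r^2t,ru).
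\]
The set $\Lbb_1$ is bounded and equicontinuous. Letting $\vartheta\downarrow1$ along a sequence, we obtain $\dist(Z^N,\Lbb_1)\to0$ almost surely.

\medskip
\emph{Step 2: a coupling.} We construct the process from two independent Poisson clocks of rate $c_x$ for each $x$. When they ring, $h(x)$ is replaced by
\[
\min\{h(x-1),\,h(x+1)+1\}\qquad\text{and}\qquad\max\{h(x-1)-1,\,h(x+1)\},
\]
respectively. These are the attempted jumps to the right and to the left across $(x-1,x)$. Both updates preserve the pointwise order of height functions.

Suppose that $h$ and $h'$ use the same clocks after time $s$, and that these clocks are independent of $(h_s,h'_s)$. The functions $\min\{h_s,h'_s\}$ and $\max\{h_s,h'_s\}$ are again integer valued with decrements in $\{0,1\}$. Their evolutions enclose both $h$ and $h'$, and their means evolve by $Q$. Hence, for $t\ge s$,
\begin{equation}\label{L1}
\E|h_t(x)-h'_t(x)|\le\sum_yq_{t-s}(x,y)\,\E|h_s(y)-h'_s(y)| .
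\end{equation}

\medskip
\emph{Step 3: limit points.} The functions $f$ with $\Ical(f)<1$ are dense in the compact set $\Lbb_1$. So it suffices to show that each such $f$ is almost surely a limit point. Choose $\tau>1$ with $\tau\Ical(f)<1$, and now let
\[
N_k=\exp(k^\tau),\qquad s_k=TN_k^2,\qquad R_k=k^2N_k .
\]
Define $h^k$ by keeping the clocks during $(s_{k-1},s_k]$ and the variables $\eta_0(x)$ with $R_{k-1}<|x|\le R_k$. All other clocks and initial variables are resampled, independently for each $k$. The processes $h^k$ are independent, and each has the law of $h$. Let $\widetilde Z^k$ be the field $Z^{N_k}$ built from $h^k$.

Since $b_{N_k}=\tau\log k$, Theorem \ref{thm:cur} gives $\sum_k\P(\|\widetilde Z^k-f\|<\eps)=\infty$ for every $\eps>0$. By the second Borel--Cantelli lemma, almost surely $\widetilde Z^k\to f$ along a subsequence.

It remains to compare $h^k$ with $h$. Letting $\lambda\to0$ in Lemma \ref{lem:incr} gives $\Var(h_s(y)-h_0(y))\le6\sqrt s$. The difference $h_0(y)-h^k_0(y)$ is a sum of independent centered terms bounded by $1$. There are at most $|y|$ such terms, and at most $R_{k-1}+1$ if $|y|\le R_k$. Since $h$ and $h^k$ have the same mean,
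\[
\E\big|h_{s_{k-1}}(y)-h^k_{s_{k-1}}(y)\big|\le C\big(s_{k-1}^{1/4}+R_{k-1}^{1/2}+y^2R_k^{-3/2}\big).
\]
The ratio $N_{k-1}/N_k$ decays faster than any power of $k$. Fix $(t,u)\in\Lambda$ with $t>0$. For large $k$ we have $s_{k-1}\le tN_k^2\le s_k$, and \eqref{L1} and \eqref{mom} give
\[
\E\big|h_{tN_k^2}([uN_k])-h^k_{tN_k^2}([uN_k])\big|\le Ck^{-3}\sqrt{N_k}.
\]
Thus, almost surely, $Z^{N_k}-\widetilde Z^k\to0$ at every point of a fixed countable dense subset of $\Lambda$. Along the subsequence above, $Z^{N_k}$ converges to $f$ on that subset. By Step 1 and the compactness of $\Lbb_1$, the convergence is uniform.

The statement for $X^N$ follows from Lemma \ref{lem:tag} with $\mathcal K=\Lbb_1$. For the last assertion, take $T=1$. We have $\max\{f(1,0):f\in\Lbb_1\}=\sqrt2\,\|g_{1,0}\|_\Hcal$, and Proposition \ref{prop:flat} gives $\|g_{1,0}\|_\Hcal^2=2\sqrt{D/\pi}\,\chi(\rho)$ and $\Psi f(1)=f(1,0)/\rho$. \qed

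\appendix

\section{Calculations}\label{sec:calc}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}
(i) This is a one-dimensional form of Nash's argument. Let $\|\cdot\|_m$ be the norm of $\ell^2(m)$, and let $\nabla f(y)=f(y)-f(y-1)$. The Dirichlet form of $Y$ on $\ell^2(m)$ is $\|\nabla f\|_{\ell^2}^2$. By the spectral theorem,
\[
\|\nabla Q_tf\|_{\ell^2}^2\le(2et)^{-1}\|f\|_m^2 .
\]
Since $m\ge1$, summing the increments of $f^2$ gives $\|f\|_\infty^2\le2\|f\|_m\|\nabla f\|_{\ell^2}$. Hence $\|Q_tf\|_\infty^2\le t^{-1/2}\|f\|_m^2$. As $Q_tf(x)=\langle k_t(x,\cdot),f\rangle_m$, this is the first bound. The second follows from $k_t(x,y)=\langle k_{t/2}(x,\cdot),k_{t/2}(y,\cdot)\rangle_m$. Finally, $k_t(x,\cdot)=Q_{t/2}k_{t/2}(x,\cdot)$, so
\[
\|\nabla k_t(x,\cdot)\|_{\ell^2}^2\le(et)^{-1}(2/t)^{1/2}\le t^{-3/2}.
\]
The third bound follows by the Cauchy--Schwarz inequality.

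(ii) Let $\phi$ solve $\Delta\phi=m$ with $\phi(0)=\phi(1)=0$. By (E), $\phi(x)=x^2/(2D)+o(x^2)$ as $|x|\to\infty$. Both $Y_s$ and $\phi(Y_s)-s$ are martingales. The martingales $s\mapsto Y_{sN^2}/N$ have jumps of size $1/N$ and $2$-Lipschitz brackets. They are therefore tight, with continuous limit points. By \eqref{mom}, the martingale properties pass to the limit. So, for any limit point $W$, both $W_s$ and $W_s^2-2Ds$ are martingales. By L\'evy's theorem, $W$ has the law of $u+B$. This proves the first claim.

Let $t>0$. By (i), the functions $\xi\mapsto Nk_{t_NN^2}(z_N,[\xi N])$ are bounded and asymptotically equicontinuous. Let $\mathsf k$ be a locally uniform limit along a subsequence. Recall that $q_t(x,y)=m_yk_t(x,y)$, and that $N^{-1}\sum_ym_y\delta_{y/N}$ converges vaguely to $D^{-1}d\xi$. The first claim then gives
\[
\frac1D\int_\R G(\xi)\,\mathsf k(\xi)\,d\xi=\int_\R G(\xi)\,p_t(\xi-u)\,d\xi
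\]
for every continuous $G$ with compact support. Hence $\mathsf k=Dp_t(\cdot-u)$. \qed

\subsection{Continuity of $g$ and proof of \eqref{cov}}\label{app:cov}
Let $\hat g^0$ and $\hat g^1$ be the functions in \eqref{g} without the square root factors. For real $a$ and $b$,
\[
\int_\R\big(\one\{a\le\xi\}-\one\{0\le\xi\}\big)\big(\one\{b\le\xi\}-\one\{0\le\xi\}\big)\,d\xi=\tfrac12\big(|a|+|b|-|a-b|\big).
\]
Let $B'$ be an independent copy of $B$. This identity and the semigroup property of $p$ give
\begin{align*}
\langle\hat g^0_{t,u},\hat g^0_{s,u'}\rangle&=\tfrac12E\big[\,|u+B_t|+|u'+B'_s|-|u-u'+B_t-B'_s|\,\big],\\
\langle\hat g^1_{t,u},\hat g^1_{s,u'}\rangle&=\int_0^{s\wedge t}p_{t+s-2r}(u-u')\,dr=\tfrac12\int_{|t-s|}^{t+s}p_r(u-u')\,dr .
\end{align*}
Both expressions are jointly continuous, so $\hat g^0$ and $\hat g^1$ are continuous in $L^2$. The omitted factors are bounded and do not depend on $(t,u)$, so $g$ is continuous too. For \eqref{cov}, take $u=u'=0$ and use $E|B_t|=2\sqrt{Dt/\pi}$ and $\int_0^tp_r(0)\,dr=\sqrt{t/(\pi D)}$. \qed

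\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia. The motion of a tagged particle in the simple symmetric exclusion system on $\Z$. \emph{Ann. Probab.} 11 (1983), 362--373.

\bibitem{BJC} T. Banerjee, R. L. Jack and M. E. Cates. Role of initial conditions in one-dimensional diffusive systems: compressibility, hyperuniformity, and long-term memory. \emph{Phys. Rev. E} 106 (2022), L062101.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

\bibitem{CS} M. Conroy and S. Sethuraman. Gumbel laws in the symmetric exclusion process. \emph{Comm. Math. Phys.} 402 (2023).

\bibitem{DF} A. De Masi and P. A. Ferrari. Flux fluctuations in the one dimensional nearest neighbors symmetric simple exclusion process. \emph{J. Stat. Phys.} 107 (2002), 677--683.

\bibitem{De} A. Dembo. Moderate deviations for martingales with bounded jumps. \emph{Electron. Commun. Probab.} 1 (1996), 11--17.

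\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{DS} J.-D. Deuschel and D. W. Stroock. \emph{Large Deviations}. Academic Press, 1989.

\bibitem{DiZ} I. H. Dinwoodie and S. L. Zabell. Large deviations for exchangeable random vectors. \emph{Ann. Probab.} 20 (1992), 1147--1166.

\bibitem{EFX} D. Erhard, T. Franco and T. Xu. Nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process. arXiv:2304.13790.

\bibitem{Fa} A. Faggionato. Bulk diffusion of 1D exclusion process with bond disorder. \emph{Markov Process. Related Fields} 13 (2007), 519--542.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 2nd ed. Springer, 1998.

\bibitem{GQ} F. Gao and J. Quastel. Moderate deviations from the hydrodynamic limit of the symmetric exclusion process. \emph{Sci. China Ser. A} 46 (2003), 577--592.

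\bibitem{IMS} T. Imamura, K. Mallick and T. Sasamoto. Large deviations of a tracer in the symmetric exclusion process. \emph{Phys. Rev. Lett.} 118 (2017), 160601.

\bibitem{JL1} M. D. Jara and C. Landim. Nonequilibrium central limit theorem for a tagged particle in symmetric simple exclusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 567--577.

\bibitem{JL2} M. D. Jara and C. Landim. Quenched non-equilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 341--361.

\bibitem{KMS} P. L. Krapivsky, K. Mallick and T. Sadhu. Dynamical properties of single-file diffusion. \emph{J. Stat. Mech.} (2015), P09007.

\bibitem{Li85} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Li09} T. M. Liggett. Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.} 119 (2009), 1--15.

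\bibitem{Na} K. Nagy. Symmetric random walk in random environment in one dimension. \emph{Period. Math. Hungar.} 45 (2002), 101--120.

\bibitem{PS} M. Peligrad and S. Sethuraman. On fractional Brownian motion limits in one dimensional nearest-neighbor symmetric simple exclusion. \emph{ALEA} 4 (2008), 245--255.

\bibitem{SV} S. Sethuraman and S. R. S. Varadhan. Large deviations for the current and tagged particle in 1D nearest-neighbor symmetric simple exclusion. \emph{Ann. Probab.} 41 (2013), 1461--1512.

\bibitem{TY} P. Tang and S. Yang. Cutoff of the interchange process with inhomogeneous conductances. arXiv:2611.36779.

\bibitem{VR} A. Vandenberg-Rodes. A limit theorem for particle current in the symmetric exclusion process. arXiv:1002.4148.

\bibitem{XZ1} X. Xue and L. Zhao. Moderate deviations for the current and tagged particle in symmetric simple exclusion processes. arXiv:2203.05260.

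\bibitem{XZ2} X. Xue and L. Zhao. Sample path MDP for the current and the tagged particle in the SSEP. arXiv:2312.00389.

\bibitem{XZ3} X. Xue and L. Zhao. Moderate deviation principles for the current and the tagged particle in the WASEP. arXiv:2506.03924.

\end{thebibliography}

\end{document}
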